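\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{$Z$-boson $p_{T}$ spectrum at any logarithmic order\\
from a parton shower with positive probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An initial-state parton shower is constructed that reproduces the resummed
transverse-momentum ($p_{T}$) spectrum of $Z$ bosons at N$^{n}$LL accuracy
for any given $n$, differentially in the boson mass and rapidity.
It is a backward-evolution Markov process with non-negative probabilities
and unit event weights. Its kernels are independent of the parton
distributions, and are given in closed form through N$^{4}$LL in terms of
the resummation coefficients.
The derivation assumes the factorization formula and the standard threshold
behavior of its coefficients.
We also show that a primitive $p_{T}$-ordered shower, in which every parton
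radiates with its own color charge, cannot reach NNLL with any choice of
higher-order kernels. The obstruction first appears at
$\alpha_{s}^{3}L^{2}$ and is removed by changing the resolution of gluon
branchings. The results are analytic and hold at leading power.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A $Z$ boson produced in a hadron collision recoils against the radiation
from the incoming partons. Its transverse momentum ($p_{T}$) is measured
accurately from the decay leptons, and is used to calibrate the simulation
of this radiation. When $p_{T}$ is much smaller than the boson mass $Q$,
large logarithms have to be summed to all orders in $\alpha_{s}$.
The analytic summation~\cite{PP,CSS} has reached the approximate N$^{4}$LL
order~\cite{N4LL}, where N$^{n}$LL denotes $n$ orders beyond the leading
logarithms (LL). Event generators perform the summation with a parton
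shower (PS), whose accuracy is much lower.

Odaka~\cite{Odaka} found that the primitive LL PS of GR@PPA, which has no
angular ordering, describes LHC and Tevatron spectra within 5\% at
$p_{T} \lesssim 40$~GeV. The agreement was obtained with leading-order (LO)
and modified LO parton distribution functions (PDF), and was lost with
next-to-leading order (NLO) PDFs. That study raises the question of how
accurate so simple a branching process can be made.

Much progress has been made since. The PanScales showers for hadron
collisions have been validated at NLL for this spectrum~\cite{PanISR}, and
their final-state counterparts reach NNLL for event shapes~\cite{PanNNLL}.
The Sudakov form factor of the parton-branching method has been extended to
NNLL~\cite{PB}. NLO splitting functions have been included in backward
evolution by reweighting~\cite{PDF2ISR}.
Higher accuracy has been given to event samples by supplying a resummed
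prediction from outside the PS, through matching~\cite{Geneva} or
reweighting~\cite{Assi}. We know of no PS whose own evolution has been shown
to generate the spectrum beyond NNLL.

The closest earlier work is the momentum-space resummation of Bizon
{\em et al.}~\cite{Bizon}. They wrote the N$^{3}$LL spectrum as a sum over
emissions, found the $\zeta_{3}$ terms that connect this form to the
impact-parameter formula, and related it to backward evolution at NLL.
Their emission weights involve Mellin moments of distributions and are not
probabilities.

In this article, we construct a probabilistic PS with N$^{n}$LL accuracy for
every $n$, including all coefficient functions and flavor transitions, and
prove an error bound for it. Three problems have to be solved for this
purpose. The kernels are non-commuting flavor matrices, they need not be
positive beyond LO, and a quark that has evolved back into a gluon radiates
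too strongly. We show that the last problem is what limits a primitive PS.
We use backward evolution~\cite{Sjostrand} and a scale-dependent soft
resolution~\cite{dynamic}. The idea of adapting the factorization scheme and
the PDF evolution to the PS is taken from Refs.~\cite{schemes}.

The resummation formula and our assumptions are stated in
Sec.~\ref{sec:css}, and the PS is constructed in Sec.~\ref{sec:ps}.
Its accuracy is proved in Sec.~\ref{sec:proof}. The primitive PS is examined
in Sec.~\ref{sec:prim}, and Sec.~\ref{sec:concl} gives the conclusions.

\section{The resummation formula}
\label{sec:css}

We write $t = \ln k^{2}$ for a transverse scale $k$, $T = \ln Q^{2}$ and
$L = T-t$. The coupling $a = \alpha_{s}(k)/2\pi$ obeys
$\partial_{t}a = \beta(a) = -\beta_{0}a^{2} - \cdots$, with
$\beta_{0} = (11C_{A}-2n_{f})/6$ for $n_{f}$ massless flavors.
For an impact parameter $b$, we define $t_{b} = \ln(b_{0}^{2}/b^{2})$ with
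$b_{0} = 2e^{-\gamma_{E}}$, and $a_{b} = a(t_{b})$.
A product of kernels, or of a kernel and a PDF, implies a flavor sum and
the convolution $\int (dz/z)\,K(z)f(x/z)$.
The PDFs obey $\partial_{t}f = Pf$ with $P = aP_{1}+a^{2}P_{2}+\cdots$.

At leading power, the spectrum at rapidity $y$ is~\cite{CSS,hard}
\begin{gather}
\frac{d\sigma}{dQ^{2}dy\,d^{2}p_{T}}
= \int\!\frac{d^{2}b}{(2\pi)^{2}}\,e^{i\vec b\cdot\vec p_{T}}\,W(b),
\qquad
W = H\sum_{q}\sigma_{q}F_{q}(x_{1},b)F_{\bar q}(x_{2},b),
\label{eq:css}\\
F_{q} = \Delta\,[C(a_{b})f(t_{b})]_{q},\qquad
\Delta = e^{-\int_{t_{b}}^{T}r\,dt},\qquad
r(t) = \tfrac12\,[A(a)L+B(a)].
\label{eq:F}
\end{gather}
Here, $q$ runs over quarks and antiquarks, $\sigma_{q}$ is the Born factor,
$x_{1,2}$ are the Born momentum fractions, and $H = 1+O(a(T))$ is the hard
factor. We have $A = 2C_{F}a+\cdots$, $B = -3C_{F}a+\cdots$ and
$C = 1+aC_{1}+\cdots$, with $C_{1,qq} = C_{F}(1-z)$ and
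$C_{1,qg} = 2T_{R}z(1-z)$.

Let $t_{0} = \ln k_{0}^{2}$ be the cutoff of the PS and
$\alpha = a(t_{0})$. The logarithmic accuracy is defined in the limit
$\alpha \to 0$ with $\alpha(T-t_{0})$ bounded. N$^{n}$LL means that $F_{q}$
is correct up to $O(\alpha^{n})\Delta$. This requires $A$ through
$a^{n+1}$, $B$ and $P$ through $a^{n}$, $C$ and $H$ through $a^{n-1}$, and
$\beta$ through $a^{n+2}$. We fix $n \geq 2$ and a lower limit $x_{0} > 0$ on
the momentum fractions, so that only $z \geq x_{0}$ matters.
The letters $c$ and $p$ denote positive constants that are independent of
$\alpha$, $b$ and $Q$, and may change from line to line.
The PDFs are assumed to vanish at $x \geq 1$, and to be bounded and H\"older
continuous on $x \geq x_{0}$, uniformly in $t$ and $\alpha$.

We also need the behavior of the kernels at $z \to 1$.
We call a function {\em regular} if it is a polynomial in $\ln(1-z)$ with
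coefficients smooth on $(0,1]$. A flavor matrix is {\em admissible} if
\begin{itemize}
\item its diagonal entries are regular, apart from finitely many terms
$\delta(1-z)$ and $[\ln^{j}(1-z)/(1-z)]_{+}$;
\item its quark-gluon entries are regular;
\item its entries between different quark species, including $q$ and
$\bar q$, are $(1-z)$ times a regular function.
\end{itemize}
Products of admissible matrices are admissible. Indeed, the substitution
$z' = 1-(1-z)\xi$ shows that the convolution of $(1-z)^{u-1}$ and
$(1-z)^{v-1}$, each with a smooth factor, is $(1-z)^{u+v-1}$ with a smooth
factor. Expanding in $u$ and $v$ around 0, 1 and 2 generates all the cases.

At large $N$, the Mellin moment of an admissible matrix $X$ approaches a
diagonal matrix $X^{\infty}$ of polynomials in $\ln N$, and
$(XX')^{\infty} = X^{\infty}X'^{\infty}$. We call $X$ {\em simple} if
$X^{\infty}$ is at most linear in $\ln N$; that is, if its only distributions
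are $\delta(1-z)$ and $[1/(1-z)]_{+}$.

We assume that, order by order, $P$ and $C$ are admissible and $P$ and
$\ln C$ are simple. These are the standard threshold properties, displayed
by the three-loop results~\cite{MVV,N3LO}. Admissibility expresses that
each soft quark costs one power of $1-z$. The linearity in $\ln N$ has been
derived to all orders for $P$ in Ref.~\cite{Korchemsky} and for $\ln C$ in
Refs.~\cite{eikonal}. Beyond the calculated orders, we take these properties
as input together with Eq.~(\ref{eq:css}).

\section{Construction of the parton shower}
\label{sec:ps}

A recoil of size $k$ with a uniform azimuth multiplies the Fourier transform
of the spectrum by
\begin{equation}
J(s) = J_{0}(bk) = J_{0}(b_{0}e^{s/2}),\qquad s = t-t_{b}.
\end{equation}
For $s \leq 0$, we have $0 < J \leq 1$ and $1-J \leq e^{s}$.
For $s \geq 0$, we have $|J| \leq ce^{-s/4}$.
Equation~(\ref{eq:F}) has a sharp step $\theta(-s)$ where a PS has $J(s)$.
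The difference is described by a standard Bessel integral,
\begin{gather}
\int ds\,[J(s)-\theta(-s)]\,e^{\omega s} = \frac{\Phi(\omega)-1}{\omega},
\qquad -1 < {\rm Re}\,\omega < \tfrac14,
\label{eq:moments}\\
\Phi(\omega) = e^{2\gamma_{E}\omega}\frac{\Gamma(1+\omega)}{\Gamma(1-\omega)}
= \exp\Bigl(-\frac{2\zeta_{3}}{3}\omega^{3}
-\frac{2\zeta_{5}}{5}\omega^{5}-\cdots\Bigr).
\end{gather}
In particular, the zeroth and first moments of $J-\theta(-s)$ vanish.
We compensate for the difference in the Sudakov exponent by using
\begin{equation}
\hat r = r+\partial_{t}\rho,\qquad
\rho = \frac{\Phi(\partial_{t})^{-1}-1}{\partial_{t}}\,r
= \frac{2\zeta_{3}}{3}\,\partial_{t}^{2}r
+\frac{2\zeta_{5}}{5}\,\partial_{t}^{4}r+\cdots .
\label{eq:rhat}
\end{equation}
Since $\partial_{t}^{j}r = O(\alpha^{j})$, we keep only the derivatives of
order $j < n$ in $\rho$.

The corresponding compensation for flavor matrices has to respect their
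ordering. Let $K = aK_{1}+a^{2}K_{2}+\cdots$ be a series of admissible
matrices. We expand $K(s) = K(a(t_{b}+s))$ in $a_{b}$, with coefficients
polynomial in $s$. Two series in $a_{b}$ are then defined by
\begin{gather}
\partial_{s}Y^{0} = KY^{0},\qquad Y^{0}(0) = 1,\nonumber\\
Y(s) = Y^{0}(s)+\int_{-\infty}^{s}ds'\,K(s')\,[J(s')Y(s')-Y^{0}(s')].
\label{eq:Y}
\end{gather}
Thus, $\partial_{s}Y = JKY$. By induction on the order, each coefficient of
$Y-Y^{0}$ is $O(|s|^{p}e^{s})$ at $s \to -\infty$, and each coefficient of
$\partial_{s}Y$ is $O(s^{p}e^{-s/4})$ at $s \to +\infty$. Hence, the limit
\begin{equation}
U(a_{b}) = Y(+\infty)
\end{equation}
exists. Its coefficient $U_{m}$ is a linear combination of ordered products
of $K_{1},\ldots,K_{m}$, and is admissible. If the kernels commute,
Eq.~(\ref{eq:moments}) gives
\begin{equation}
\ln U = \frac{\Phi(\partial_{t})-1}{\partial_{t}}\,K,\qquad
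\partial_{t} = \beta(a)\partial_{a}.
\label{eq:comm}
\end{equation}

Equation~(\ref{eq:F}) involves only the quark rows of $C$, so that we are
free to choose the gluon row. We use this freedom to obtain positivity, by
setting
\begin{equation}
C_{gg} = \delta(1-z),\qquad C_{gq}(z) = -\kappa a,
\end{equation}
with a constant $\kappa$ to be fixed below. The kernel $K$ of the PS and
the conversion $S$ to its factorization scheme are defined by
\begin{equation}
S = U^{-1}C,\qquad K = (\beta\,\partial_{a}S+SP)\,S^{-1}.
\label{eq:SK}
\end{equation}
These equations have a unique solution in admissible series, because $K_{m}$
requires only $S_{1},\ldots,S_{m-1}$, while $S_{m}$ requires only
$K_{1},\ldots,K_{m}$. The first terms are
\begin{equation}
K_{1} = P_{1},\qquad K_{2} = P_{2}+[C_{1},P_{1}]-\beta_{0}C_{1}.
\label{eq:K2}
\end{equation}

No recursion is needed through N$^{4}$LL. For a frozen coupling, $K$ is
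constant and Eq.~(\ref{eq:comm}) gives $U = 1$. Therefore, every term of $U$
contains a coefficient of $\beta$. Through $a^{3}$, such a term can only be
proportional to $K_{1}$, $K_{1}^{2}$ or $K_{2}$. The ordering is irrelevant
for these terms, and Eq.~(\ref{eq:comm}) applies. For $n = 4$, we obtain
\begin{equation}
S = C+\frac{4\zeta_{3}}{3}\,\beta_{0}^{2}\,a^{3}P_{1},\qquad
\rho = \frac{2\zeta_{3}}{3}\,\partial_{t}^{2}r .
\label{eq:n4ll}
\end{equation}
For $n = 3$, we have $S = C$ with the same $\rho$, which corresponds to the
$\zeta_{3}$ terms of Ref.~\cite{Bizon}. For $n = 2$, $S = C$ and $\rho = 0$.

The kernel $K$ is simple at every order. The matrices $X^{\infty}$ commute,
so that Eqs.~(\ref{eq:comm}) and (\ref{eq:SK}) give
$K^{\infty} = \Phi(\partial_{t})^{-1}(P^{\infty}+\partial_{t}\ln C^{\infty})$,
which is linear in $\ln N$. From now on, we truncate $K$ after $a^{n}$ and
$S$ after $a^{n-1}$, and write
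\begin{equation}
K_{ij} = \delta_{ij}\Bigl\{D_{i}\Bigl[\frac{1}{1-z}\Bigr]_{+}
+d_{i}\,\delta(1-z)\Bigr\}+\mbox{regular terms}.
\end{equation}
At the lowest order, $D_{q} = 2C_{F}a$, $D_{g} = 2C_{A}a$,
$d_{q} = 3C_{F}a/2$ and $d_{g} = \beta_{0}a$.

Next, we examine the sign of $K_{ij}(z)$ on $x_{0} \leq z < 1$.
Let $\ell = 1-\ln(1-z)$.
On the diagonal, $P_{1,ii} \geq c/(1-z)$, and the higher orders are
$O(a^{2})/(1-z)$ because $K$ is simple. These entries are positive for small
$a$. In the quark-gluon entries, $P_{1,ij} \geq c$ and the higher orders are
$O(a^{2}\ell^{p})$. The entries between different quark species start with
\begin{equation}
K_{2,qq'} = P_{2,qq'}+C_{1,qg}\otimes P_{1,gq'}
+\kappa\int_{z}^{1}\frac{dz'}{z'}\,P_{1,qg}(z').
\end{equation}
The first two terms are smooth at $z = 1$ and vanish there (see
Refs.~\cite{MVV} for $P_{2}$), so that they exceed $-c(1-z)$.
The last term is at least $\kappa T_{R}(1-z)/2$.
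We fix $\kappa$ so large that $K_{2,qq'} \geq 1-z$. The higher orders of
these entries are $O(a^{3}(1-z)\ell^{p})$.
Consequently, $K_{ij}$ can be negative only for $i \neq j$ and only where
$a\ell^{p} > c$, which implies
\begin{equation}
1-z < \exp(-c\,a^{-1/p}).
\label{eq:neg}
\end{equation}
The integral of the negative part is smaller than any power of $a$.
We can discard it without affecting any logarithmic order.

We now define the branching kernel and its resolution by
\begin{equation}
R_{ij}(z,t) = \theta(1-z-\epsilon_{i})\max\{K_{ij}(z,a),0\},\qquad
D_{i}\ln\frac{1}{\epsilon_{i}}-d_{i} = \hat r .
\label{eq:R}
\end{equation}
There is no branching when $\epsilon_{i} \geq 1$. The same $\hat r$ is used
for quarks and gluons. At the lowest order, this means
\begin{equation}
\epsilon_{q} = k/Q,\qquad \epsilon_{g} \propto (k/Q)^{C_{F}/C_{A}}.
\label{eq:eps}
\end{equation}
The PS is guided by the densities $g$ that solve
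\begin{equation}
\partial_{t}g = {\cal M}g,\qquad {\cal M} = R-\hat r,\qquad
g(t_{0}) = S(\alpha)f(t_{0}).
\label{eq:g}
\end{equation}
They depend on $Q$ through the resolution. As in any backward evolution,
the input has to be non-negative. We assume $g(t_{0}) \geq 0$, and relax this
at the end of the proof. Then $g(t) \geq 0$, since $R \geq 0$.

Events are generated as follows. The flavor $q$, the mass and the rapidity
are sampled from the non-negative density
\begin{equation}
H\,e^{2\rho(T)}\,\sigma_{q}\,g_{q}(x_{1},T)\,g_{\bar q}(x_{2},T).
\label{eq:born}
\end{equation}
The two incoming partons are evolved independently from $T$ down to $t_{0}$.
A parton $(i,x)$ is replaced by its parent $(j,x/z)$ with the probability
\begin{equation}
d{\cal P} = |dt|\,\frac{dz}{z}\,\frac{d\phi}{2\pi}\,
R_{ij}(z,t)\,\frac{g_{j}(x/z,t)}{g_{i}(x,t)}.
\label{eq:prob}
\end{equation}
Each branching emits a transverse momentum $k = e^{t/2}$ at the azimuth
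$\phi$ around the beam axis. The boson recoils against the vector sum, with
$Q$ and $y$ unchanged. No weight and no angular veto is applied.

\section{Comparison with the resummation formula}
\label{sec:proof}

The spectrum of this PS can be written exactly. By Eq.~(\ref{eq:g}), the
total branching rate is $\hat r+\partial_{t}\ln g_{i}$. The probability of no
branching from $t$ down to $t'$ is thus
$e^{-\int_{t'}^{t}\hat r}g_{i}(x,t')/g_{i}(x,t)$.
In the probability of a complete history, the intermediate densities
cancel. What remains is a term of the iterative solution of
Eq.~(\ref{eq:g}), divided by $g_{q}(x,T)$. Hence, the probabilities of the
finite histories add up to one. The Fourier transform attaches a factor $J$
to each branching, and we obtain
\begin{gather}
W_{\rm PS} = H\,e^{2\rho(T)}\sum_{q}\sigma_{q}\,
G_{q}(x_{1},T)\,G_{\bar q}(x_{2},T),\nonumber\\
\partial_{t}G = (JR-\hat r)\,G,\qquad G(t_{0}) = g(t_{0}).
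\label{eq:G}
\end{gather}

Power corrections are excluded by considering the range
\begin{equation}
t_{0}+w \leq t_{b} \leq T-2w,\qquad w = \nu\ln(1/\alpha),
\label{eq:range}
\end{equation}
with a constant $\nu$. When $T-t_{0}$ is of order $1/\alpha$, this omits a
vanishing fraction of the evolution range.

\begin{result}
\label{res:main}
Under the assumptions above, for every $n \geq 2$ there are constants $\nu$
and $c$ such that, for sufficiently small $\alpha$,
\begin{equation}
|e^{\rho(T)}G_{q}(x,T)-F_{q}(x,b)| \leq c\,\alpha^{n}\Delta,\qquad
|W_{\rm PS}-W| \leq c\,\alpha^{n}\Delta^{2}\sum_{q}\sigma_{q},
\label{eq:main}
\end{equation}
for all momentum fractions above $x_{0}$ and all $b$ in the range
(\ref{eq:range}). The PS is thus N$^{n}$LL accurate.
\end{result}

For the proof, we separate a scalar factor:
\begin{equation}
G(t) = \exp\Bigl[\int_{t_{0}}^{t}\hat r\,(J-1)\,dt'\Bigr]\,Z(t),\qquad
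\partial_{t}Z = J{\cal M}Z.
\label{eq:Z}
\end{equation}
We call a quantity {\em negligible} if it is $O(\alpha^{-p}e^{-cw})$, with
$p$ and $c$ independent of $\nu$. Finitely many such quantities occur, and
we choose $\nu$ so large that all of them are $O(\alpha^{n+2})$.

{\em The scalar factor.}
We write $J-1 = -\theta(s)+[J-\theta(-s)]$, and expand the $\hat r$ that
multiplies the bracket around $t_{b}$. The bracket is $O(e^{-|s|/4})$ and
$\partial_{t}^{n}\hat r = O(\alpha^{n})$, so that the Taylor remainder
contributes $O(\alpha^{n})$. The integrals of the polynomial terms can be
extended to all $s$ with a negligible error.
Equations~(\ref{eq:moments}) and (\ref{eq:rhat}) then give
\begin{align}
\int_{t_{0}}^{T}\hat r\,(J-1)\,dt
&= -\int_{t_{b}}^{T}\hat r\,dt
+\frac{\Phi(\partial_{t})-1}{\partial_{t}}\,\hat r\,\Big|_{t_{b}}
+O(\alpha^{n})\nonumber\\
&= -\int_{t_{b}}^{T}r\,dt-\rho(T)+O(\alpha^{n}),
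\label{eq:scalar}
\end{align}
because the second term on the first line is $-\rho(t_{b})+O(\alpha^{n})$.
It remains to show that $Z(T) = C(a_{b})f(t_{b})+O(\alpha^{n})$.

{\em Replacement of ${\cal M}$ by $K$.}
Consider functions $\varphi_{i}(x)$ on $x \geq x_{0}$ that vanish at
$x \geq 1$. Let $\|\varphi\|_{h}$ be the largest of their H\"older norms of
exponent $h$ in $\ln x$, with $h = 0$ denoting the supremum norm.
The shift $x \to x/z$ does not increase these norms, and
\begin{equation}
\|\varphi(\cdot/z)-\varphi\|_{h'} \leq c\,(1-z)^{h-h'}\|\varphi\|_{h},
\qquad h' < h.
\end{equation}
Hence, an admissible matrix is a bounded operator if the exponent is lowered
by an arbitrarily small amount. Only a fixed number of such operators are
applied to $f$ below, and operator estimates are understood in this sense.

By the definition of $\epsilon_{i}$ in Eq.~(\ref{eq:R}), we have
\begin{equation}
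[(K-{\cal M})\varphi]_{i}(x) = D_{i}\int_{1-\epsilon_{i}}^{1}dz\,
\frac{\varphi_{i}(x/z)/z-\varphi_{i}(x)}{1-z}+\cdots
\label{eq:diff}
\end{equation}
for $\epsilon_{i} < 1$. The dots stand for the regular terms integrated over
$z > 1-\epsilon_{i}$ and for the discarded negative part. The latter is
negligible by Eq.~(\ref{eq:neg}). The other terms are bounded by a positive
power of $\epsilon_{i}$, and $\epsilon_{i} = O(e^{-cL})$.
Therefore, $K-{\cal M}$ is negligible for $t \leq T-w$.

{\em Stability.}
Let $|R_{ij}| = \int_{x_{0}}^{1}(dz/z)\,|R_{ij}(z)|$.
Equation~(\ref{eq:R}) implies
\begin{equation}
\sum_{j}|R_{ij}| \leq \hat r+c\alpha .
\label{eq:row}
\end{equation}
This also holds when $\epsilon_{i} \geq 1$, since $\hat r \geq -c\alpha$.
For $t \leq t_{b}$, where $J > 0$, the norm $y_{i}$ of the $i$-th component
of any solution of $\partial_{t}Z = J{\cal M}Z$ increases at a rate of at most
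$J(\sum_{j}|R_{ij}|y_{j}-\hat ry_{i})$. Thus, $\max_{i}y_{i}$ grows at a
relative rate of at most $c\alpha$, over an interval of length
$O(1/\alpha)$. For $t > t_{b}$, the relative rate is at most $c|J|$, which is
integrable. The evolution operator between any two scales is therefore
bounded by a constant in each of our norms.

It follows by variation of constants that the error of a trial solution
$\tilde Z$ is at most a constant times the sum of its initial error and the
integrated norm of its residual,
$\partial_{t}\tilde Z-J{\cal M}\tilde Z$. We apply this on successive
intervals.

{\em The interval $t \leq t_{b}-w$.}
We take $\tilde Z = Sf$. Equation~(\ref{eq:SK}) gives
\begin{equation}
\partial_{t}(Sf) = K\,Sf+O(\alpha^{n+1})
\label{eq:Sf}
\end{equation}
at all scales. Both $1-J$ and $K-{\cal M}$ are negligible on this interval.
The residual is $O(\alpha^{n+1})$ and the length is $O(1/\alpha)$.
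Hence, $Z = Sf+O(\alpha^{n})$ at $t = t_{b}-w$.

{\em The interval $|t-t_{b}| \leq w$.}
We take $\tilde Z = Y(s)S(a_{b})f(t_{b})$, with $Y$ and $Y^{0}$ truncated
after $a_{b}^{n}$. Iterating the integral form of Eq.~(\ref{eq:Sf}) from
$t_{b}$ gives
\begin{equation}
(Sf)(t_{b}-w) = Y^{0}(-w)\,S(a_{b})f(t_{b})+O(\alpha^{n+1}w^{p}).
\end{equation}
Since $Y(-w)-Y^{0}(-w)$ is negligible, the initial error is $O(\alpha^{n})$.
The residual is $O(\alpha^{n+1}w^{p})$, because $\partial_{s}Y = JKY$ holds
through $a_{b}^{n}$. Its integral is $O(\alpha^{n})$.
Finally, $Y(w)$ differs negligibly from its limit $U$. Thus,
\begin{equation}
Z(t_{b}+w) = U(a_{b})S(a_{b})f(t_{b})+O(\alpha^{n})
= C(a_{b})f(t_{b})+O(\alpha^{n}).
\end{equation}

{\em The interval $t \geq t_{b}+w$.}
Here, ${\cal M}$ and $Z$ are bounded and the integral of $|J|$ is
$O(e^{-w/4})$, so that the change of $Z$ is negligible.
Together with Eq.~(\ref{eq:scalar}), this proves the first inequality in
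Eq.~(\ref{eq:main}). The second follows because $|F_{q}| \leq c\Delta$.
This completes the proof.

If $Sf(t_{0})$ is negative somewhere, for instance near $x = 1$, we start
from its positive part. By the stability estimate, $\alpha^{n}$ in
Eq.~(\ref{eq:main}) is then replaced by $\alpha^{n}+\delta$, where $\delta$
is the supremum of the removed part.

The bound carries over to momentum space. For a weight function
$\chi(\vec p_{T}) = \int d^{2}b\,\tilde\chi(\vec b)\,
e^{-i\vec b\cdot\vec p_{T}}$ with integrable $\tilde\chi$, the weighted cross
section is $\Sigma = \int d^{2}b\,\tilde\chi W$.
Outside the range (\ref{eq:range}), $|W_{\rm PS}|$ is bounded by the total
rate $W_{\rm PS}(0) \leq c\sum_{q}\sigma_{q}$. For any prescription that
keeps $W$ bounded in the same way, we obtain
\begin{equation}
|\Sigma_{\rm PS}-\Sigma| \leq c\sum_{q}\sigma_{q}\Bigl[
\alpha^{n}\!\int_{\rm inside}\!d^{2}b\,|\tilde\chi|\,\Delta^{2}
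+\int_{\rm outside}\!d^{2}b\,|\tilde\chi|\Bigr].
\end{equation}
For the smooth cut $\chi = \exp(-p_{T}^{2}/p_{c}^{2})$, $\tilde\chi$ is
positive. The first term is then a relative error of $O(\alpha^{n})$ wherever
the parton luminosity is bounded away from zero. The second is at most
$p_{c}^{2}/(\alpha^{2\nu}Q^{2})+\exp(-c\alpha^{\nu}p_{c}^{2}/k_{0}^{2})$,
which is a power correction.

\section{Comparison with the primitive parton shower}
\label{sec:prim}

The resolution $\epsilon = k/Q$ assigns the soft radiation in one hemisphere
to each beam. Equation~(\ref{eq:eps}) departs from it for gluons.
In this section, we show that a departure is necessary.

We call a $p_{T}$-ordered PS {\em primitive} if it has
$\ln(1/\epsilon_{i}) = L/2+O(1)$ for both quarks and gluons, with a common
$\epsilon_{q}$ for all quarks. Its kernel $K = aP_{1}+\cdots$ may be any
polynomial in $a$ with simple, admissible, flavor-symmetric coefficients that
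are independent of $Q$. Negative parts may be kept or discarded.
Equations~(\ref{eq:g}), (\ref{eq:prob}) and (\ref{eq:G}) apply with $\hat r$
replaced by the diagonal matrix $V_{i} = D_{i}\ln(1/\epsilon_{i})-d_{i}$.
The input $g(t_{0})$ is any $Q$-independent set of densities equal to
$f(t_{0})+O(\alpha)$. Let $\bar g$ solve $\partial_{t}\bar g = K\bar g$ with
this input. It is independent of $Q$, and we assume the same regularity for
it as for $f$.

\begin{result}
\label{res:prim}
For a primitive PS and $b$ in the range (\ref{eq:range}), $G_{q}(x,T)$ is an
$x$-independent factor times
\begin{equation}
\bar g_{q}(t_{b})+a_{b}\,\psi(\lambda)\,P_{1,qg}\otimes\bar g_{g}(t_{b})
+O(\alpha^{2}w^{3}),
\label{eq:prim}
\end{equation}
where $\lambda = (C_{A}-C_{F})\,a_{b}\,(T-t_{b})$ and
\begin{equation}
\psi(\lambda) = \int ds\,J(s)\,[e^{-\lambda E(s)}-1]
= -\frac{\zeta_{3}}{3}\lambda^{2}+O(\lambda^{3}),\quad
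E(s) = \int_{-\infty}^{s}\!(1-J)\,ds'.
\label{eq:psi}
\end{equation}
Unless $(P_{1,qg}\otimes f_{g})/f_{q}$ is independent of $x$ at LO, no choice
of the kernels, the input or a $b$-independent weight makes $G_{q}$ agree
with $F_{q}$ at NNLL for all $Q$.
\end{result}

We separate the scalar factor as in Eq.~(\ref{eq:Z}), using $V_{q}$.
With ${\cal M} = R-V$ and the projector $\Pi$ on the gluon, we have
\begin{equation}
\partial_{t}Z = [J{\cal M}-(1-J)\,\mu\,\Pi]\,Z,\qquad
\mu = V_{g}-V_{q} = (C_{A}-C_{F})\,aL+O(\alpha).
\end{equation}
Equation~(\ref{eq:diff}) is unchanged, and Eq.~(\ref{eq:row}) holds with
$V_{i}$ in place of $\hat r$. Since $\mu \geq -c\alpha$, the new term adds at
most $c\alpha$ to the growth rate, so that the stability estimate remains
valid. As before, $Z-\bar g$ is negligible at $t_{b}-w$, and the quark
components change negligibly above $t_{b}+w$.

In between, $\mu = \lambda+O(\alpha w)$ and
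${\cal M} = a_{b}P_{1}+O(\alpha^{2}w)$. The trial solution
$\tilde Z = e^{-\lambda E(s)\Pi}\bar g(t_{b})$ has a residual and an initial
error of $O(\alpha w)$. Thus, $Z = \tilde Z+O(\alpha w^{2})$ in a H\"older
norm. Inserting this into the right-hand side of the quark equation gives
\begin{equation}
Z_{q}(T) = \bar g_{q}(t_{b}-w)+a_{b}\int_{-w}^{w}\!ds\,J\,
\bigl[P_{1,qq}\otimes\bar g_{q}+e^{-\lambda E}P_{1,qg}\otimes\bar g_{g}
\bigr]_{t_{b}}+O(\alpha^{2}w^{3}).
\end{equation}
We have $\bar g(t_{b}-w) = (1-wa_{b}P_{1})\bar g(t_{b})+O(\alpha^{2}w^{2})$,
and $\int_{-w}^{w}J\,ds-w$ is negligible. This proves Eq.~(\ref{eq:prim}).

Next, we expand $\psi$, which is analytic for $|\lambda| < 1/4$.
Let $s_{+} = \max(s,0)$ and $\xi = E-s_{+}$. By Eq.~(\ref{eq:moments}), $\xi$
decreases exponentially in both directions, and
$\int\xi e^{\omega s}ds = [\Phi(\omega)-1]/\omega^{2}$.
Using $J = 1-\partial_{s}E$, we find
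$\int JE^{m}ds = \int(E^{m}-s_{+}^{m})\,ds$ for $m \geq 1$.
This is $\int\xi\,ds = 0$ for $m = 1$. For $m = 2$, we apply Parseval's
formula on a line $0 < {\rm Re}\,\omega < 1/4$ and use
$\Phi(\omega)\Phi(-\omega) = 1$:
\begin{align}
\int(\xi^{2}+2s_{+}\xi)\,ds
&= \int\frac{d\omega}{2\pi i}\,
\frac{[\Phi(\omega)-1][\Phi(-\omega)-1]+2[\Phi(\omega)-1]}{\omega^{4}}
\nonumber\\
&= \int\frac{d\omega}{2\pi i}\,\frac{\Phi(\omega)-\Phi(-\omega)}{\omega^{4}}
= \mathop{\rm Res}_{\omega=0}\frac{\Phi(\omega)}{\omega^{4}}
= -\frac{2\zeta_{3}}{3}.
\end{align}
The residue arises because $\omega \to -\omega$ moves the second term to the
opposite side of the origin. This proves Eq.~(\ref{eq:psi}).

Finally, we compare with Eq.~(\ref{eq:F}), in which $F_{q}(x)/F_{q}(x')$ is
independent of $Q$. Even if a weight depending on $x$ and $Q$ is allowed,
NNLL accuracy requires $\ln[G_{q}(x)/G_{q}(x')]$ to be a function of $b$ plus
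a function of $Q$, up to $o(\alpha)$. We take $\alpha \to 0$ with
$\tau = \alpha(t_{b}-t_{0})$, $\tau_{Q} = \alpha(T-t_{0})$ and $f(t_{0})$
fixed, at points $x$ and $x'$ where $f_{q} > 0$. Then $\bar g$ tends to the
LO solution, and Eq.~(\ref{eq:prim}) requires the same additive form for
\begin{equation}
\frac{\eta(\tau)\,\psi(\lambda)}{1+\beta_{0}\tau},\qquad
\lambda = (C_{A}-C_{F})\,\frac{\tau_{Q}-\tau}{1+\beta_{0}\tau}.
\end{equation}
Here, $\eta$ is the difference of $(P_{1,qg}\otimes f_{g})/f_{q}$ between $x$
and $x'$. The derivative of this expression with respect to $\tau_{Q}$ must
be independent of $\tau$. It tends to zero as $\tau \to \tau_{Q}$, since
$\psi'(0) = 0$, and so it must vanish identically. However,
$\psi'(\lambda) \neq 0$ for small positive $\lambda$. Since $\tau_{Q}$ is
arbitrary, $\eta$ must vanish for all $\tau$. This completes the proof.

The first term that cannot be removed is
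\begin{equation}
-\frac{\zeta_{3}}{3}\,(C_{A}-C_{F})^{2}
\Bigl(\frac{\alpha_{s}}{2\pi}\Bigr)^{3}
\ln^{2}\frac{Q^{2}b^{2}}{b_{0}^{2}}\;P_{1,qg}\otimes f_{g}.
\label{eq:term}
\end{equation}
It can be understood as a violation of color coherence. Soft radiation at
wide angles should see the total charge $C_{F}$ of the incoming gluon and the
emitted antiquark, while a primitive PS uses $C_{A}$.
Equation~(\ref{eq:R}) sets $\mu = 0$ and removes the effect at all orders.

If the $n = 2$ kernels of Sec.~\ref{sec:ps} are used with
$\epsilon_{g} = \epsilon_{q}$, the $\psi$ term is the only NNLL defect.
For $Q = m_{Z}$, $b_{0}/b = 5$~GeV and $\alpha_{s} \simeq 0.21$, we have
$\lambda \simeq 0.3$, and the coefficient in Eq.~(\ref{eq:term}) is of order
$10^{-3}$. Its smallness is in line with the observation of
Ref.~\cite{Odaka} that this spectrum can be described without angular
ordering. We note, however, that GR@PPA has a different ordering variable, so
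that Result~\ref{res:prim} does not apply literally to that program.

\section{Conclusions}
\label{sec:concl}

We have constructed a $p_{T}$-ordered backward-evolution PS that reproduces
the leading-power $Z$-boson $p_{T}$ spectrum at N$^{n}$LL for any given $n$.
Its probabilities are non-negative, and the evolving state consists only of a
flavor and a momentum fraction. Thus, neither the Markov property nor
positivity limits the logarithmic accuracy of a PS for this spectrum.
The kernels follow from Eqs.~(\ref{eq:rhat}) and (\ref{eq:SK}), and are given
by Eq.~(\ref{eq:n4ll}) through N$^{4}$LL. PDFs at NLO and beyond are used
consistently, through the conversion $S$ and the associated kernel $K$.

We have also located the limit of a primitive PS. When every parton radiates
over a hemisphere with its own color charge, NNLL accuracy is prevented by a
term that starts at $\alpha_{s}^{3}L^{2}$.

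The results are asymptotic, and rest on the factorization formula and the
threshold properties stated in Sec.~\ref{sec:css}. They concern the
distribution of the boson. The higher-order branchings are inclusive, and we
claim no such accuracy for observables that resolve the emitted partons.
The PS has not been implemented or compared with data. Such a comparison
would require fixed-order matching at high $p_{T}$, a model of the region
below the cutoff, and an evaluation of the power corrections, which can
include fractional powers owing to Eq.~(\ref{eq:eps}).

\end{document}
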